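\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic Maps into Flat Finsler Manifolds]{Failure of the Eells--Sampson Theorem for Flat Finsler Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence theorem of Eells and Sampson does not extend to Finsler targets of nonpositive curvature, even flat ones. First we construct a smooth, strongly convex norm on $\R^{18}$ and an energy minimizing map from $\R^3$ into this normed space which is not locally Lipschitz. Then, for every $n\ge3$, we construct a closed Riemannian $n$-manifold, a flat Finsler torus, and a homotopy class of maps between them which contains no Lipschitz harmonic map. Dimension three is the lowest possible, and the norms can be taken arbitrarily close to Euclidean ones in Banach--Mazur distance.
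\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $n$, and let $u$ map $M$ into a Finsler manifold. We study critical points of the energy
\begin{equation}\label{energy}
E(u)=\int_M\avg{\|du(x)\theta\|^2}\,dx,
\end{equation}
where $\avg{\cdot}$ is the average over unit vectors $\theta\in T_xM$. Up to a constant factor, this is the energy used in Finsler geometry \cite{Centore,ShenZhang} and in the theory of maps into metric spaces \cite{Jost,KS}. For a Riemannian target it is a multiple of the Dirichlet energy. Its critical points are called harmonic maps.

Eells and Sampson \cite{ES} proved that if $M$ is closed and the target is a closed Riemannian manifold of nonpositive curvature, then every homotopy class contains a smooth harmonic map. Hamilton \cite{Hamilton} solved the corresponding Dirichlet problem. For CAT(0) targets, energy minimizers are locally Lipschitz by Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS}. This remains true on Alexandrov and RCD domains \cite{ZZ,MS,Gigli}.

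These results do not cover non-Riemannian Finsler metrics. The extension of the Eells--Sampson theorem to Finsler geometry is a problem usually attributed to Chern. Mo and Yang \cite{MoYang} solved it when the \emph{domain} is Finsler and the target is Riemannian. Less is known when the \emph{target} is Finsler. Jost \cite{Jost} developed an existence theory for generalized minimizers under Busemann's curvature condition. Tachikawa proved partial H\"older regularity in low dimensions \cite{T03}, full H\"older regularity under additional structure conditions \cite{T12}, and $C^{1,\gamma}$ regularity for $n=2$ \cite{T2d}. To our knowledge, it has remained open for all $n\ge3$ whether nonpositive flag curvature of the target gives smooth, or even Lipschitz, harmonic maps.

We answer this in the negative, first for the Dirichlet problem and then on closed manifolds. Our targets are Minkowski spaces, that is, vector spaces with a smooth, strongly convex, symmetric norm, and their quotients by lattices. They are reversible Berwald manifolds of zero flag curvature, and they are nonpositively curved in the sense of Busemann.

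\subsection{First Main Result}

For a Minkowski target, \eqref{energy} is a uniformly convex variational integral. General integrals of this kind can have singular minimizers, as shown by Ne\v cas \cite{Necas}, \v Sver\'ak and Yan \cite{SY1,SY2}, and Mooney and Savin \cite{MoSa}. In particular, \cite{SY2} contains non-Lipschitz examples for $n=3$. From these papers we take the strategy of fixing a homogeneous equivariant map and then building the integrand. There, however, the integrand can be chosen freely on a space of matrices. Ours must be the spherical average of one squared norm, so it is invariant under rotations of the domain alone.

To gain freedom we let the first three components of the map be close to the identity. The vector $Du(x)\theta$ then records the direction $\theta$, and the norm can act on the remaining components through a convex function depending on $\theta$. Symmetry reduces the Euler--Lagrange system to four scalar equations, which are linear in the squared norm. We find two explicit functions whose sum leaves errors of the right signs, and we cancel these errors with positive quadratic terms.

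\begin{mainthm}\label{A}
There is $\alpha_0<1$ such that for each $\alpha\in(\alpha_0,1)$ there are a Minkowski norm on $\R^{18}$ and a map $u:\R^3\to\R^{18}$ with the following properties (Theorem \ref{local}).

(a) The map $u$ is homogeneous of degree $\alpha$ and is a smooth immersion away from the origin. In particular it is not Lipschitz near the origin.

(b) On every ball, $u$ minimizes $E$ and is the only weakly harmonic map with its boundary values.

(c) The Banach--Mazur distance from the norm to the Euclidean norm tends to $1$ as $\alpha\to1$.
\end{mainthm}

The values of $u$ on the unit sphere are polynomial. Thus Hamilton's theorem and the Lipschitz estimate of \cite{GS,KS} both fail for Minkowski targets.

\subsection{Second Main Result}

Theorem \ref{A} does not settle the case of closed manifolds, where there are no boundary values to force a singularity. For instance, every harmonic map from a flat Riemannian torus to a flat Finsler torus is affine.

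We cut off the singular solution and compensate for the error by changing the norm. Since the norm cannot depend on the point $x\in M$, we adjoin to the map an ordinary harmonic map $h$ into a torus, chosen so that $dh(x)\theta$ determines both $x$ and $\theta$ near the singularity. A coupling term in the norm can then exert a prescribed force on the singular components. The main difficulty is that it also exerts a force on $h$. We cancel this reaction exactly, using the conservation laws of the singular solution and Nash's device \cite{Nash} of prescribing inner products with first and second derivatives.

\begin{mainthm}\label{B}
Let $n\ge3$ and $\varepsilon>0$. There are a closed smooth Riemannian $n$-manifold $M$, a Minkowski norm on some $\R^m$ within Banach--Mazur distance $1+\varepsilon$ of the Euclidean norm, and a H\"older continuous map $U:M\to\R^m/\Z^m$ with the following properties (Theorem \ref{global}).

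(a) The map $U$ minimizes $E$ in its homotopy class, and every weakly harmonic map in this class is a translate of $U$.

(b) The map $U$ is not Lipschitz. Hence its homotopy class contains no Lipschitz harmonic map, and in particular no smooth one.

(c) If $n=3$, then $U$ is a smooth immersion outside one point.
\end{mainthm}

For $n=2$, minimizers exist by the direct method and are $C^{1,\gamma}$ by \cite{T2d}. So the range of dimensions is optimal. By (c), the singularity is not caused by the lack of smoothness of the norm at the zero vector.

\section{Notations and Preliminaries}

We write $a\cdot b$ and $|a|$ for Euclidean inner products and norms, and we sum over repeated spatial indices. A function is \emph{$d$-homogeneous} if $f(sz)=s^df(z)$ for $s>0$. If $d\ge1$ and $f$ is $d$-homogeneous and smooth on $\R^3\setminus\{0\}$, then the divergence theorem on the unit ball gives
\begin{equation}\label{sphere}
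\avg{\partial_jf}=(d+2)\avg{\theta_jf}.
\end{equation}
We fix a smooth function $\kappa:\R\to[0,1]$ with $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$.

\begin{definition}
A \emph{Minkowski Lagrangian} on $\R^m$ is an even, $2$-homogeneous function $F$ which is smooth and has positive definite Hessian away from $0$. The function $\sqrt F$ is then a \emph{Minkowski norm}.
\end{definition}

The \emph{stress} of a map $u$ is the vector field with $\R^m$-valued components
\begin{equation}\label{stress}
\sigma_i=\avg{\theta_i\nabla F(du\,\theta)}
\end{equation}
in an orthonormal frame. A map of class $W^{1,2}$ is \emph{weakly harmonic} if $\dv\sigma=0$ in distributions. Maps into a torus are always assumed continuous, and two of them are homotopic exactly when their difference lifts to $\R^m$.

\begin{lemma}\label{unique}
Let $F$ be a Minkowski Lagrangian and let $u$ be weakly harmonic on a compact connected manifold $M$. Let $\phi\in W^{1,2}(M;\R^m)$ vanish on $\partial M$, if there is a boundary. Then $E(u+\phi)\ge E(u)$. If $u+\phi$ is also weakly harmonic, then $\phi$ is constant.
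\end{lemma}

\begin{proof}
The first claim follows from convexity. By homogeneity, $\nabla F$ is Lipschitz and $(\nabla F(a)-\nabla F(b))\cdot(a-b)\ge c|a-b|^2$. Testing the difference of the two equations with $\phi$ gives $\int\avg{|d\phi\,\theta|^2}=0$.
\end{proof}

The next lemma produces the norm in both parts of the paper.

\begin{lemma}\label{convexify}
Let $H(y,\eta)$ and $G(y,\eta)$ be even, $2$-homogeneous functions on $\R^a\times\R^b$. Suppose that $H$ is smooth away from the origin, with $D^2_yH\ge cI$ for some $c>0$. Suppose that on $\{\eta\ne0\}$ the function $G$ is smooth, is convex in $y$, and satisfies $|\nabla_yG|\le C|\eta|$. Put
\[
G^R=\kappa\Big(\frac{|y|}{R|\eta|}\Big)G,\qquad G^R=0\ \text{ on }\{\eta=0\}.
\]
Then $H+G^R+\Lambda|\eta|^2$ is a Minkowski Lagrangian for $R\ge R_0$ and $\Lambda\ge\Lambda_0(R)$. These thresholds depend on $H$ only through $c$ and $\sup|D^2H|$. Moreover, for $\Lambda\ge1$,
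\begin{equation}\label{small}
|G^R|\le C'\Lambda^{-1/2}\big(|y|^2+\Lambda|\eta|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|G|\le C'|\eta|(|\eta|+|y|)$, which gives \eqref{small} after enlarging $C'$. The function $G^R$ is smooth away from the origin. The derivatives of the cutoff are supported in $R|\eta|\le|y|\le2R|\eta|$, where its $k$-th derivatives in $y$ are $O((R|\eta|)^{-k})$. Hence $D_y^2G^R\ge-(C''/R)I$, and $D^2_y(H+G^R)\ge cI/2$ for large $R$. The full Hessian of $H+G^R$ is $0$-homogeneous and therefore bounded. Adding $\Lambda|\eta|^2$ with $\Lambda$ large makes it positive definite.
\end{proof}

\section{Part One. A Homogeneous Singular Solution}

\subsection{The Equivariant Ansatz}

Let $V_j$ be the space of spherical harmonics of degree $j$ on $S^2$, and let $p_j$ be the Legendre polynomial with $p_j(1)=1$. The normalized zonal harmonics define an $SO(3)$-equivariant map $Y_j:S^2\to V_j$ with
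\[
Y_j(\omega)\cdot Y_j(\theta)=p_j(\omega\cdot\theta).
\]
The vectors of $V_j$ fixed by all rotations about $\omega$ are the multiples of $Y_j(\omega)$. We identify $V_1$ with $\R^3$ so that $Y_1(\omega)=\omega$, and we extend each $Y_j$ as a $0$-homogeneous map. Set
\[
X=V_1\oplus(V_0\oplus V_2\oplus V_4)\cong\R^{18},\qquad
u_\alpha(x)=|x|^\alpha\sum_{j\in\{0,1,2,4\}}Y_j(x),
\]
where $\frac12\le\alpha\le1$. We write $y\in X$ as $(v,w)$, with $v=y_1$ and $w=(y_0,y_2,y_4)$. For unit vectors $\omega,\theta$ and $t=\omega\cdot\theta$,
\begin{equation}\label{data}
Du_\alpha(\omega)\theta=\sum_j\big(\alpha tY_j(\omega)+DY_j(\omega)\theta\big).
\end{equation}
The $v$-component of this vector is $\theta-(1-\alpha)t\omega$, which has length at least $\frac12$.

\begin{lemma}\label{reduce}
Let $F$ be $2$-homogeneous, $SO(3)$-invariant and smooth on $\{v\neq0\}$. Away from the origin, the stress \eqref{stress} of $u_\alpha$ satisfies $\dv\sigma=|x|^{\alpha-2}\sum_jS_j^\alpha(F)Y_j$, where
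\begin{equation}\label{S}
S^\alpha_j(F)=\avg{\nabla F(Du_\alpha(\omega)\theta)\cdot\big((\alpha+1)tY_j(\omega)-DY_j(\omega)\theta\big)}
\end{equation}
is independent of $\omega$. In particular,
\begin{equation}\label{Squad}
S_j^\alpha(|y_k|^2)=\tfrac23\big(\alpha(\alpha+1)-j(j+1)\big)\delta_{jk}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\dv\sigma$ is equivariant and $(\alpha-2)$-homogeneous, so it has the stated form for some constants $S^\alpha_j$. Test it with $\chi(|x|)Y_j$, where $\chi\in C_c^\infty(0,\infty)$. With $\nabla F$ evaluated at \eqref{data}, we get
\[
S_j^\alpha\int\chi r^\alpha\,dr=-\int\Big(\chi'r^{\alpha+1}\avg{t\,\nabla F\cdot Y_j}+\chi r^\alpha\avg{\nabla F\cdot DY_j\theta}\Big)dr .
\]
An integration by parts gives \eqref{S}. For $F=|y_k|^2$ we have $\dv\sigma=\frac23\Delta(|x|^\alpha Y_k)$, which gives \eqref{Squad}.
\end{proof}

\subsection{Two Ridge Functions}

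Let $P=P_0p_0+P_2p_2+P_4p_4$ be an even polynomial. Let $\Gamma:\R\to\R$ be smooth, even and convex, with bounded derivative. Define
\[
G_{P,\Gamma}(v,w)=|v|^2\,\Gamma\Big(\frac1{|v|}\sum_{j=0,2,4}P_j\,Y_j(v)\cdot y_j\Big).
\]
This function is even and $SO(3)$-invariant. It satisfies the hypotheses on $G$ in Lemma \ref{convexify}, with $(w,v)$ in the role of $(y,\eta)$.

\begin{lemma}\label{ridge}
Put $a_P(t)=tP(t)+(1-t^2)P'(t)$. Then
\begin{align}
S^1_j(G_{P,\Gamma})&=-P_j\int_0^1\Gamma'(a_P(t))\,\big((1-t^2)p_j(t)\big)'\,dt\quad\text{for }j=0,2,4,\label{even}\\
\sum_{j\in\{0,1,2,4\}}S^1_j(G_{P,\Gamma})&=5\int_0^1(3t^2-1)\,\Gamma(a_P(t))\,dt.\label{total}
\end{align}
\end{lemma}

\begin{proof}
For $\alpha=1$ the $v$-component of \eqref{data} is $\theta$. Also
\[
Y_j(\theta)\cdot Y_j(\omega)=p_j(t),\qquad Y_j(\theta)\cdot DY_j(\omega)\theta=(1-t^2)p_j'(t).
\]
So the argument of $\Gamma$ is $a_P(t)$, and for even $j$ the gradient in $y_j$ is $\Gamma'(a_P(t))P_jY_j(\theta)$. By \eqref{S},
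\[
S_j^1=P_j\avg{\Gamma'(a_P(t))\big(2tp_j(t)-(1-t^2)p_j'(t)\big)}.
\]
Here $t$ is uniformly distributed on $[-1,1]$ and the integrand is even. This proves \eqref{even}.

Now let $\Phi(\theta)=G_{P,\Gamma}(Du_1(\omega)\theta)$. Since $\sum_jY_j(\omega)=Du_1(\omega)\omega$, summing \eqref{S} over $j$ gives $\avg{3t\,\partial_\omega\Phi-2\Phi}$. Applying \eqref{sphere} to $(\omega\cdot\theta)\Phi$ gives $\avg{t\,\partial_\omega\Phi}=\avg{(5t^2-1)\Phi}$, and \eqref{total} follows.
\end{proof}

\begin{proposition}\label{signs}
There is a sum $G$ of two functions of the form $G_{P,\Gamma}$ such that
\[
S_0^1(G)<0,\qquad S^1_1(G)>0,\qquad S^1_2(G)>0,\qquad S^1_4(G)>0.
\]
\end{proposition}

\begin{proof}
We list the four numbers in the order $(S_0^1,S_1^1,S_2^1,S_4^1)$.

First take
\[
P=t^4+t^2-2=-\tfrac{22}{15}+\tfrac{26}{21}p_2+\tfrac8{35}p_4,\qquad a_P=3t^3(1-t^2),
\]
and $\Gamma(s)=\sqrt{s^2+\delta^2}$. As $\delta\to0$, we have $\Gamma'(a_P)\to1$ boundedly on $(0,1)$. So \eqref{even} tends to $P_jp_j(0)$, where $p_2(0)=-\frac12$ and $p_4(0)=\frac38$. These three limits sum to $P(0)=-2$. The right side of \eqref{total} tends to $15\int_0^1(3t^2-1)(t^3-t^5)\,dt=\frac58$. Hence the four numbers tend to
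\begin{equation}\label{vec1}
\big(-\tfrac{22}{15},\ \tfrac{21}8,\ -\tfrac{13}{21},\ \tfrac3{35}\big).
\end{equation}

Next take
\[
P=1+t^2=\tfrac43+\tfrac23p_2,\qquad a_P=3t-t^3 .
\]
This $a_P$ increases strictly from $0$ to $2$ on $[0,1]$. Choose $\Gamma$ with zero set $[-2+\delta,2-\delta]$, normalized so that $\int_0^1\Gamma'(a_P)\,dt=\frac12$. As $\delta\to0$, the nonnegative measures $\Gamma'(a_P)\,dt$ converge to a mass $\frac12$ at $t=1$. So \eqref{even} tends to $P_j$. By convexity, $0\le\Gamma\le\delta\Gamma'$ on $[0,2]$, so \eqref{total} tends to $0$. Hence the four numbers tend to
\begin{equation}\label{vec2}
\big(\tfrac43,\ -2,\ \tfrac23,\ 0\big).
\end{equation}

The sum of \eqref{vec1} and \eqref{vec2} is $\big(-\frac2{15},\frac58,\frac1{21},\frac3{35}\big)$. It remains to fix $\delta$ small.
\end{proof}

\subsection{Construction of the Norm}

\begin{theorem}\label{local}
For every $\alpha<1$ close enough to $1$ there is an $SO(3)$-invariant Minkowski Lagrangian $F_\alpha$ on $X$ for which $u_\alpha$ is weakly harmonic in $\R^3$. There are positive definite quadratic forms $q_\alpha$ such that $F_\alpha/q_\alpha\to1$ uniformly as $\alpha\to1$. Consequently Theorem \ref{A} holds.
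\end{theorem}

\begin{proof}
Take $G$ from Proposition \ref{signs} and define
\[
\lambda_j(\alpha)=\frac32\cdot\frac{S_j^\alpha(G)}{j(j+1)-\alpha(\alpha+1)},\qquad
q_\alpha=\sum_{j}\lambda_j(\alpha)|y_j|^2,\qquad F_\alpha=q_\alpha+G^R .
\]
The numbers $S_j^\alpha(G)$ are continuous in $\alpha$. By Proposition \ref{signs}, as $\alpha\uparrow1$ the coefficients $\lambda_0,\lambda_2,\lambda_4$ have finite positive limits, while $\lambda_1\to+\infty$.

Apply Lemma \ref{convexify} with $H=\sum_{j\neq1}\lambda_j|y_j|^2$ and $\Lambda=\lambda_1$. For a large fixed $R$ and all $\alpha$ near $1$, it shows that $F_\alpha$ is a Minkowski Lagrangian. By \eqref{small}, $F_\alpha/q_\alpha\to1$.

We also take $R$ so large that $G^R=G$ near all the vectors \eqref{data}. Then \eqref{Squad} and the choice of $\lambda_j$ give $S^\alpha_j(F_\alpha)=0$ for all $j$. Thus $\dv\sigma=0$ away from the origin. Since $u_\alpha\in W^{1,2}_{\rm loc}$ and $|\sigma|\le C|x|^{\alpha-1}$, the equation holds weakly across the origin. Lemma \ref{unique} gives minimality and uniqueness.
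\end{proof}

\section{Part Two. Closed Manifolds}

In this part we fix $\alpha$, and we write $u=u_\alpha$, $F=F_\alpha$ and $q=q_\alpha$. Subscripts on $u$, $\bar u$ and $h$ now denote partial derivatives.

\subsection{The Domain}

The following proposition concerns ordinary harmonic forms. It is proved in the appendix by attaching thin handles to a flat torus.

\begin{proposition}\label{domain}
There are a closed connected Riemannian $3$-manifold $M$, an open set $B\subset M$ isometric to a Euclidean ball centered at $0$, and an immersion $h:M\to\R^N/\Z^N$ with $\Delta h=0$, such that the following hold.

\noindent\textbf{(H1)} At every point of $B$, the vectors $h_j$ and $h_{jk}$ span a space of dimension $8$. That is, their only linear relations are $h_{jk}=h_{kj}$ and $h_{jj}=0$.

\noindent\textbf{(H2)} If $x\in B$, $x'\in M$ and $dh(x)\theta=dh(x')\theta'\neq0$, then $x'=x$.
\end{proposition}

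We write $\theta\odot\zeta$ for the traceless symmetric part of $\theta\otimes\zeta$. It satisfies
\begin{equation}\label{odot}
|\theta\odot\zeta|^2\ge\tfrac12|\theta|^2|\zeta|^2 .
\end{equation}
Therefore (H1) implies that for $\theta\ne0$ the six vectors $h_j$ and $h_{jk}\theta_k$, $j=1,2,3$, are linearly independent. Denote their span by $\mathcal N(x,\theta)$.

Since $\alpha<1$, we can fix $r_0>0$ such that $\overline{B_{4r_0}}\subset B$ and
\begin{equation}\label{dominate}
|Du(x)\theta|\ge|Dh(x)\theta|\quad\text{for }0<|x|\le4r_0 .
\end{equation}
Write $r=|x|$ and $\omega=x/r$, and set
\[
\chi=\kappa(r/r_0-1),\qquad\bar u=\chi u,\qquad\mathcal A=\{2r_0\le r\le3r_0\}.
\]
We extend $\bar u$ by zero to $M$. Our goal is a norm for which $(\bar u,h)$ is harmonic.

\subsection{Cutting Off the Stresses}

Let $\sigma^0$ be the stress of $u$. Put $m^0(x,\theta)=F(Du(x)\theta)$ and $K^0_{ij}=\sigma^0_i\cdot u_j$. For any smooth $2$-homogeneous function $m$ of $\theta$, \eqref{sphere} shows that
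\begin{equation}\label{moment}
\avg{\theta_i\,\partial_{\theta_j}m}=\avg{(5\theta_i\theta_j-\delta_{ij})m}
\end{equation}
is a symmetric matrix with trace $2\avg m$. For $m=m^0$ this matrix is $K^0$.

\begin{lemma}\label{stresses}
On $B\setminus\{0\}$ there are smooth fields $\sigma_i\in X$ and $\tau_i\in\R^N$, and a smooth symmetric matrix field $K$, with the following properties. The triple $(\sigma,\tau,K)$ equals $(\sigma^0,0,K^0)$ for $r\le2r_0$ and vanishes for $r\ge3r_0$. Moreover $\dv\sigma=0$, $\dv\tau=0$, and
\begin{equation}\label{SS}
\sigma_i\cdot\bar u_j+\tau_i\cdot h_j=K_{ij},\qquad
\sigma_i\cdot\bar u_{ij}+\tau_i\cdot h_{ij}=\tfrac12\partial_j\tr K .
\end{equation}
\end{lemma}

\begin{proof}
We begin with $\sigma$. Let $\sigma^r=\omega_i\sigma_i^0$ and $\sigma^{\tan}_i=\sigma^0_i-\omega_i\sigma^r$. Since $\sigma^0$ is divergence free and $(\alpha-1)$-homogeneous, $\dv\sigma^{\tan}=-(\alpha+1)\sigma^r/r$. Therefore
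\[
\sigma=\chi\sigma^0+\frac{r\chi'}{\alpha+1}\,\sigma^{\tan}
\]
is divergence free.

Next we construct $K$. We have $\partial_iK^0_{ij}=\sigma^0_i\cdot u_{ij}=\partial_j\avg{m^0}$, so $T^0=K^0-\frac12(\tr K^0)I$ is divergence free. By equivariance,
\[
T^0=a^0(r)\,\omega\otimes\omega+b^0(r)(I-\omega\otimes\omega).
\]
A field of this form is divergence free exactly when $b^0=a^0+r(a^0)'/2$. Define $T$ by the same formula with $a=\chi a^0$ and $b=a+ra'/2$. Put $K=T-(\tr T)I$, so that $T=K-\frac12(\tr K)I$. Then
\begin{equation}\label{divK}
\partial_iK_{ij}=\tfrac12\partial_j\tr K .
\end{equation}

The matrix field $\Xi_{ij}=K_{ij}-\sigma_i\cdot\bar u_j$ is supported in $\mathcal A$, and its trace is a radial function. We claim that $\int\tr\Xi=0$. Indeed,
\[
\int\tr K=-2\int\tr T=-8\pi\int_0^\infty(r^3a)'\,dr=0,
\]
and $\int\sigma_i\cdot\bar u_i=0$ by integration by parts. In both cases the boundary term on $\partial B_r$ is $O(r^{2\alpha+1})$ as $r\to0$. Hence $\tr\Xi=\dv Z$ for a smooth radial vector field $Z$ supported in $\mathcal A$.

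We now look for $\tau$ in the form $\tau_i=\epsilon_{ikl}\partial_k\psi_l$, where $\epsilon$ is the permutation symbol and $\psi_l\in\R^N$. Such a field is divergence free. By (H1) we can prescribe
\[
\psi_l\cdot h_j=\beta_{lj},\qquad\psi_l\cdot h_{jk}=\gamma_{ljk},
\]
where $\beta$ is arbitrary and $\gamma$ is symmetric and traceless in $(j,k)$. The solution $\psi_l$ in the span of the $h_j$ and $h_{jk}$ is smooth, and it vanishes wherever $\beta$ and $\gamma$ do. We get
\[
\tau_i\cdot h_j=\epsilon_{ikl}\partial_k\beta_{lj}-\epsilon_{ikl}\gamma_{ljk}.
\]
Take $\beta_{lj}=\frac12\epsilon_{ljs}Z_s$. Then the first term has trace $\dv Z=\tr\Xi$.

The linear map $\gamma\mapsto(\epsilon_{ikl}\gamma_{ljk})_{ij}$ is onto the traceless matrices. To see this, let $A$ be orthogonal to its image. Then $Az\times z=|z|^2c$ for all $z\in\R^3$, with a fixed vector $c$. Taking the inner product with $z$ gives $c=0$, so $A$ is a multiple of $I$. We can therefore choose a smooth $\gamma$, supported in $\mathcal A$, such that $\tau_i\cdot h_j=\Xi_{ij}$.

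This is the first identity in \eqref{SS}. The second follows by applying $\partial_i$ and using \eqref{divK}.
\end{proof}

\subsection{From Stresses to Jets}

Consider smooth functions $m\in\R$, $\ell\in X$ and $\nu\in\R^N$ of $(x,\theta)\in(B\setminus\{0\})\times(\R^3\setminus\{0\})$. Suppose that, in the variable $\theta$, $m$ is even and $2$-homogeneous while $\ell$ and $\nu$ are odd and $1$-homogeneous. We call $(m,\ell,\nu)$ a \emph{jet} if
\begin{equation}\label{jet}
\partial_{\theta_j}m=\ell\cdot\bar u_j+\nu\cdot h_j,\qquad
\partial_{x_j}m=(\ell\cdot\bar u_{jk}+\nu\cdot h_{jk})\theta_k .
\end{equation}
By the chain rule, the value and gradient of a Lagrangian at $(D\bar u\,\theta,Dh\,\theta)$ form a jet. On $\{r\le2r_0\}$ we call $(m^0,\nabla F(Du\,\theta),0)$ the \emph{model jet}.

\begin{lemma}\label{jets}
There is a jet which equals the model jet for $r\le2r_0$, vanishes for $r\ge3r_0$, and satisfies $\avg{\theta_i\ell}=\sigma_i$ and $\avg{\theta_i\nu}=\tau_i$.
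\end{lemma}

\begin{proof}
Define
\[
m=\chi m^0+\tfrac32(K_{ij}-\chi K^0_{ij})\theta_i\theta_j,\qquad
\ell=\chi\nabla F(Du\,\theta)+3\theta_i(\sigma_i-\chi\sigma_i^0).
\]
Then $\avg{\theta_i\ell}=\sigma_i$, the matrix \eqref{moment} equals $K$, and $\avg m=\frac12\tr K$.

The six equations \eqref{jet} have a unique solution $\nu^0\in\mathcal N(x,\theta)$. It is smooth, odd and $1$-homogeneous in $\theta$, and it vanishes for $x\notin\mathcal A$. Put $\tilde\tau_i=\tau_i-\avg{\theta_i\nu^0}$. Average the first equation in \eqref{jet} against $\theta_i$, average the second, and compare with \eqref{SS}. This gives $\tilde\tau_i\cdot h_j=0$ and $\tilde\tau_i\cdot h_{ij}=0$. In other words, $\tilde\tau$ is orthogonal to the $12$-dimensional space
\[
\mathcal Z_x=\big\{\Phi\in(\R^N)^3:\ \Phi_i=A_{ij}h_j+\zeta_jh_{ij},\ A\in\R^{3\times3},\ \zeta\in\R^3\big\}.
\]

Let $\Pi(x,\theta)$ be the orthogonal projection onto $\mathcal N(x,\theta)^\perp$, and write $\Phi\theta=\theta_k\Phi_k$. The operator
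\[
(\mathcal M_x\Phi)_i=\avg{\theta_i\,\Pi\,\Phi\theta}
\]
is symmetric, with quadratic form $\avg{|\Pi\,\Phi\theta|^2}$. We claim that its kernel is $\mathcal Z_x$.

Clearly $\mathcal Z_x$ lies in the kernel. Conversely, suppose that $\Phi\theta\in\mathcal N(x,\theta)$ for all $\theta\neq0$. Modulo the span of the $h_j$, condition (H1) identifies the span of the $h_{jk}$ with the traceless symmetric matrices. Under this identification $\mathcal N(x,\theta)$ becomes $\theta\odot\R^3$. Thus $\Phi e_i=e_i\odot\zeta^{(i)}$ for some vectors $\zeta^{(i)}$. Put $\zeta=\zeta^{(2)}-\zeta^{(1)}$. Taking $\theta=e_1\pm e_2$, we find
\[
e_2\odot\zeta\in(e_1\pm e_2)\odot\R^3 .
\]
Hence the quadratic form $(e_2\cdot z)(\zeta\cdot z)$ is a multiple of $|z|^2$ on each plane $(e_1\pm e_2)^\perp$. Being a product of linear forms, it vanishes there. So $\zeta$ is parallel to both $e_1+e_2$ and $e_1-e_2$, and $\zeta=0$. In the same way $\zeta^{(3)}=\zeta^{(1)}$. This proves the claim.

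Since $\mathcal M_x$ has constant rank, the equation $\mathcal M_x\Phi=\tilde\tau$ has a solution $\Phi(x)\in\mathcal Z_x^\perp$ which is smooth and supported in $\mathcal A$. Set $\nu=\nu^0+\Pi\,\Phi\theta$. The added term does not affect \eqref{jet}, and $\avg{\theta_i\nu}=\tau_i$.
\end{proof}

\subsection{Construction of the Torus}

\begin{theorem}\label{global}
There is a Minkowski Lagrangian $L$ on $X\times\R^N$ for which
\[
U=(\bar u,h):M\to\R^{18+N}/\Z^{18+N}
\]
is weakly harmonic. If $|F-q|\le\varepsilon q$, we can arrange that $|L-Q|\le2\varepsilon Q$ for a positive definite quadratic form $Q$. Consequently Theorem \ref{B} holds.
\end{theorem}

\begin{proof}
We call the vectors $dU(x)\theta$, with $x\ne0$ and $\theta\neq0$, the \emph{data}. We first smooth $F$ at the origin. Let
\[
\tilde F(y)=q(y)+\kappa\big(-R_1^{-1}\log|y|\big)\big(F(y)-q(y)\big).
\]
This function equals $q$ near $0$ and equals $F$ for $|y|\ge e^{-R_1}$. Its Hessian is a convex combination of $D^2q$ and $D^2F$, up to an error $O(1/R_1)$. So it is uniformly convex for a large fixed $R_1$. Define
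\[
H(y,\eta)=|\eta|^2\tilde F(y/|\eta|),\qquad H(y,0)=F(y).
\]
Then $H$ satisfies the hypotheses of Lemma \ref{convexify}.

By \eqref{dominate}, the jet of $H$ along the data is the model jet for $r\le2r_0$. Its value and gradient vanish at the data over $M\setminus B_{3r_0}$. Subtracting it from the jet of Lemma \ref{jets}, we obtain a jet $(\hat m,\hat\ell,\hat\nu)$ supported over $\mathcal A$.

We now realize this difference by a function $G$. Let $\mathcal A'=\{r_0<r<4r_0\}$, and consider the map
\[
(x,\theta)\mapsto dh(x)\theta/|dh(x)\theta|
\]
on the compact unit tangent bundle of $M$. By (H1) and (H2), over $\mathcal A'$ it is an injective immersion whose image is disjoint from the image of the rest of the bundle. Hence it is an embedding over $\mathcal A'$. Using the nearest point projection, we find a symmetric open cone $\mathcal O\subset\R^N\setminus\{0\}$ and a smooth map
\[
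\pi=(x(\eta),\theta(\eta)):\mathcal O\to\mathcal A'\times(\R^3\setminus\{0\})
\]
with these properties:
\begin{itemize}
\item $x(s\eta)=x(\eta)$ and $\theta(s\eta)=s\theta(\eta)$ for all $s\ne0$;
\item $\mathcal O$ contains $\mathcal C=\{dh(x)\theta:\ x\in\mathcal A,\ \theta\neq0\}$;
\item if $x'\in M$ and $dh(x')\theta'\in\mathcal O$, then $\pi(dh(x')\theta')=(x',\theta')$.
\end{itemize}
Let $\vartheta$ be a smooth, even, $0$-homogeneous function on $\R^N\setminus\{0\}$ which is supported in $\mathcal O$ and equals $1$ near $\mathcal C$. Put
\[
G(y,\eta)=\vartheta(\eta)\Big[\hat m+\hat\ell\cdot\big(y-D\bar u(x)\theta\big)+\hat\nu\cdot\big(\eta-Dh(x)\theta\big)\Big]_{(x,\theta)=\pi(\eta)} .
\]
This function is even, $2$-homogeneous and affine in $y$, and $|\nabla_yG|\le C|\eta|$.

At a data point with $\eta\in\mathcal O$, the bracket has value $\hat m$. Its gradient there is $(\hat\ell,\hat\nu)$, because the terms involving $d\pi$ cancel by \eqref{jet}. Where $\vartheta$ is not locally equal to $1$, this value and gradient are zero. Thus $\nabla G=(\hat\ell,\hat\nu)$ at all data points, with the jet extended by zero.

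Choose $R$ large, and in particular so that $|D\bar u\,\theta|<R|Dh\,\theta|$ over $\mathcal A'$. Then $G^R=G$ near all data points. By Lemma \ref{convexify},
\[
L=H+G^R+\Lambda|\eta|^2
\]
is a Minkowski Lagrangian for large $\Lambda$. By Lemma \ref{jets}, the stress of $U$ is
\[
\big(\sigma,\ \tau+\tfrac23\Lambda\nabla h\big).
\]
It is divergence free on $M\setminus\{0\}$ and is $O(r^{\alpha-1})$ near $0$. So $U$ is weakly harmonic on $M$.

If $|F-q|\le\varepsilon q$, then $|H(y,\eta)-q(y)|\le\varepsilon q(y)$. By \eqref{small}, the form $Q=q(y)+\Lambda|\eta|^2$ satisfies $|L-Q|\le2\varepsilon Q$ once $\Lambda$ is large.

It remains to deduce Theorem \ref{B}. By Theorem \ref{local} we can make $\varepsilon$ arbitrarily small. For $n=3$, part (a) is Lemma \ref{unique}. Part (b) holds because $\bar u=u_\alpha$ near $0$, and part (c) holds because $h$ is an immersion.

For $n>3$, take the Riemannian product of $M$ with a flat $(n-3)$-torus, and let $U$ be constant in the new variables. By homogeneity, the first three components of its stress are multiplied by $3/n$. The other components vanish, since their integrands are odd in the new components of $\theta$. So the extended map is weakly harmonic, and Lemma \ref{unique} applies again.
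\end{proof}

\begin{remark}
We have not tried to optimize the dimension of the target or the exponent $\alpha$. The construction does not address targets of strictly negative flag curvature.
\end{remark}

\appendix

\section{Proof of Proposition \ref{domain}}

We first choose harmonic functions with poles on a flat torus, by a standard argument of Runge type (compare \cite{GW}). We then replace each pair of poles by a thin handle.

\subsection*{Choice of the poles}

Let $\mathbb T=\R^3/\Z^3$. Let $g_a$ be the Green function with $\Delta g_a=4\pi(1-\delta_a)$, so that $g_a-g_b$ is harmonic away from $a$ and $b$. Fix disjoint closed balls $A_1,A_1',A_2,A_2'$ which do not contain $0$. A pair $(a,b)$ is of \emph{type $i$} if $a$ and $b$ lie in the concentric open balls of half the radius inside $A_i$ and $A_i'$, respectively.

Take finitely many distinct points outside the interiors of $A_i$ and $A_i'$. Consider the functionals given by the gradient and the traceless Hessian at these points. They are linearly independent on the span of the functions $g_a-g_b$ of type $i$. Indeed, suppose that a combination $\mathcal D$ annihilates this span. Then $a\mapsto\mathcal Dg_a$ is constant on an open set. By analyticity it is constant off the given points. But it is unbounded near one of them unless the combination is trivial.

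Choose finitely many pairs of type $1$ for which the eight functionals at $0$ are independent. Let $\mathbf f$ be the vector of the corresponding functions. If $r_1$ is small, then $\overline{B_{2r_1}}$ misses the four balls and $\mathbf f$ satisfies (H1) on $\overline{B_{r_1}}$. It also satisfies (H2) for $x,x'\in B_{r_1}$. To see this, note that $D\mathbf f(x)\theta=D\mathbf f(x')\theta'$ gives
\[
D\mathbf f(x)(\theta-\theta')=D^2\mathbf f(x)(x'-x,\theta')+O(|x'-x|^2|\theta'|).
\]
By (H1) and \eqref{odot}, this forces $|x'-x|\le C|x'-x|^2$ when $\theta'\neq0$. Both properties persist for harmonic maps which are close to $\mathbf f$ in $C^3(\overline{B_{r_1}})$.

By compactness we can add finitely many pairs so that, for each $i$, the gradient functionals are independent on the span of the chosen functions of type $i$ in both of the following cases:
\begin{itemize}
\item at the two points $0,x'$, for any $x'\notin B_{r_1}$ outside the interiors of $A_i$ and $A_i'$;
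\item at the three points $0,a,b$, for any $(a,b)\in A_{3-i}\times A'_{3-i}$.
\end{itemize}
These conditions are open, so we may assume that all the poles are distinct. Call the pairs $(a_k,b_k)$, and let $\mathcal F$ be the span of the functions $g_{a_k}-g_{b_k}$, with a fixed norm. Near $a_k$ and $b_k$, respectively, each $f\in\mathcal F$ has the expansions
\[
\frac{c_k}{|x-a_k|}+\text{const}+\mathbf p_k\cdot(x-a_k)+f_2,\qquad
\frac{-c_k}{|x-b_k|}+\text{const}+\mathbf q_k\cdot(x-b_k)+f_2 ,
\]
where $f_2$ is harmonic and vanishes to second order at the poles.

Let $\mathcal E_x\subset\mathcal F^*$ be spanned by the gradient functionals at $x$. Let $\mathcal E^k$ be spanned by $c_k$ and the components of $\mathbf p_k,\mathbf q_k$. Our choices give:

\smallskip
\noindent\textbf{(P1)} If $x'\notin B_{r_1}$ is not a pole, then $\dim(\mathcal E_{x'}+\mathcal E_0)=6$.

\noindent\textbf{(P2)} For each $k$, $\dim(\mathcal E^k+\mathcal E_0)=10$.
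\smallskip

For (P2), note that $c_k$ is not zero on $\mathcal F$. It vanishes on the functions of the other type, and on these the remaining nine functionals are independent.

\subsection*{Attaching the handles}

Fix a smooth positive function $\rho$ on $\R$ with $\rho(s)=|s|$ for $|s|\ge1$, and put $\rho_\varepsilon(s)=\varepsilon\rho(s/\varepsilon)$. Fix a small $s_0$ such that the $s_0$-balls about the poles are disjoint from each other and from $B_{2r_1}$. Replace the two balls about $a_k$ and $b_k$ by the handle
\[
(-s_0,s_0)\times S^2,\qquad ds^2+\rho_\varepsilon(s)^2\,d\omega^2 .
\]
Here $(s,\omega)$ is identified with $a_k+s\omega$ for $s\ge\varepsilon$, and with $b_k+s\omega$ for $s\le-\varepsilon$. This defines a closed Riemannian manifold $M_\varepsilon$.

Let $\varphi$ solve $(\rho^2\varphi')'=2\varphi$ and be a positive multiple of $s^{-2}$ for $s\le-1$. Then $\varphi$ is positive and increasing. After normalization, $\varphi=\max(s,0)+c_\pm s^{-2}$ for $\pm s\ge1$. For $f\in\mathcal F$, the form
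\[
\mu_f=-c_k\rho_\varepsilon^{-2}\,ds+d\Big[\varepsilon\varphi(s/\varepsilon)\,\mathbf p_k\cdot\omega-\varepsilon\varphi(-s/\varepsilon)\,\mathbf q_k\cdot\omega\Big]
\]
is closed and coclosed on the $k$-th handle. For $|s|\ge\varepsilon$ we have $df=\mu_f+df_2-df_3$, where $f_3$ is a harmonic dipole of size $O(\varepsilon^3s^{-2})$. Put $\bar\kappa=1-\kappa$, and define a closed form on $M_\varepsilon$ by
\[
\beta_f=\mu_f+d\big(\bar\kappa(|s|/\varepsilon)f_2\big)-d\big(\bar\kappa(2|s|/s_0)f_3\big)
\]
on the handles, and by $\beta_f=df$ elsewhere.

Let $f$ have norm one. The divergence of $\beta_f$ is $O(1)$ on the shells $\varepsilon\le|s|\le2\varepsilon$, is $O(\varepsilon^3)$ on the shells $s_0/2\le|s|\le s_0$, and is zero elsewhere. It has mean zero on each shell, because $f_2$ and $f_3$ have zero flux. Let $\xi_f=\beta_f-d\phi$ be the harmonic representative of $\beta_f$. Testing $\Delta\phi=\dv\beta_f$ with $\phi$ and using the Poincar\'e inequality on each shell, we get $\|d\phi\|_{L^2}\le C\varepsilon^{5/2}$. At scale $\varepsilon$ the manifolds $M_\varepsilon$ have uniformly bounded geometry. So the interior gradient estimate gives
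\begin{equation}\label{close}
\|\xi_f-\beta_f\|_{L^\infty}\le C\big(\varepsilon^{-3/2}\|d\phi\|_{L^2}+\varepsilon\|\Delta\phi\|_{L^\infty}\big)\le C\varepsilon .
\end{equation}
In particular $\xi_f\to df$ smoothly on $\overline{B_{r_1}}$.

\subsection*{Separation of points}

Let $h$ be obtained by integrating a basis of the harmonic $1$-forms on $M_\varepsilon$ with integer periods. Each $\xi_f$ is a linear combination of the components of $dh$. Hence, for small $\varepsilon$, (H1) holds on $B_{r_1}$ and (H2) holds for $x,x'\in B_{r_1}$.

For a tangent vector $\theta'$ at $x'$, define $e_{\theta'}\in\mathcal F^*$ by $e_{\theta'}(f)=\xi_f(\theta')$. We claim that there is $c>0$ such that, for all small $\varepsilon$,
\begin{equation}\label{angle}
\dist(e_{\theta'},\mathcal E_0)\ge c|e_{\theta'}|>0\quad\text{whenever }x'\notin B_{r_1}\text{ and }|\theta'|=1 .
\end{equation}

Suppose first that $x'$ lies in the $k$-th handle with $|s|\le\delta$, where $\delta<s_0/2$. Split $\theta'$ into its component $\theta_s$ along $\partial_s$ and its orthogonal part $\theta_\perp$. In $\mu_f(\theta')$, the coefficient of $c_k$ has size at least $|\theta_s|$. The coefficient of $\mathbf p_k$ (if $s\ge0$) or of $\mathbf q_k$ (if $s\le0$) has size at least $c|\theta_\perp|$, because $\varphi(|s|)/\rho(s)$ has a positive lower bound. By (P2), the functional $f\mapsto\mu_f(\theta')$ is therefore bounded below in norm, and its angle with $\mathcal E_0$ is bounded below. By \eqref{close}, it differs from $e_{\theta'}$ by $O(\delta+\varepsilon)$. This proves \eqref{angle} in this region once $\delta$ is fixed small.

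The remaining points $x'$ lie in a fixed compact subset of $\mathbb T$ which contains no pole. On this set $\xi_f\to df$ uniformly, so \eqref{angle} follows from (P1).

By \eqref{angle} and (H1), $h$ is an immersion. Finally, if $\theta$ is a tangent vector at $x\in B_{r_2}$ with $r_2\le r_1$, then
\[
\dist(e_\theta,\mathcal E_0)\le C(r_2+\varepsilon)|e_\theta| .
\]
For small $r_2$ and $\varepsilon$, this and \eqref{angle} exclude $dh(x)\theta=dh(x')\theta'\neq0$ with $x'\notin B_{r_1}$. Thus (H2) holds with $B=B_{r_2}$. \qed

\end{document}
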